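\documentclass{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\V}{\mathcal{V}}
\newcommand{\p}{\mathcal{P}}
\DeclareMathOperator{\score}{score}

\title{A Two-Dollar Proof that Knapsack Voting is Strategy-proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of the theorem of Goel, Krishnaswamy, Sakshuwong and
Aitamurto that Knapsack Voting is strategy-proof and welfare-maximizing under
$\ell_1$ costs. Their proof of strategy-proofness, like the shorter one known
for committee elections, changes a ballot one unit at a time and tracks the
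winners after each change. Ours compares the ranks of a single pair of dollars.
It needs no intermediate ballots, no induction and no case analysis. The same
argument covers real-valued allocations, budgets with revenues and deficits,
and all moving phantom mechanisms.
\end{abstract}

\section{Introduction}\label{sec:intro}

In participatory budgeting, the residents of a city decide by vote how a sum of
public money is spent. Knapsack Voting \citep{goel} asks every resident for a
complete budget, treats each dollar of each project as a candidate, and funds
the dollars that appear in the most budgets. The main theorem about this rule
says that a voter who wants the outcome to be close to her ideal budget cannot
do better than to report that budget, and that truthful reports lead to an
outcome of maximum welfare.

Why does lying not help? The usual answer breaks a lie into small changes and
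checks that none of them helps. We show that the lie can be left whole. To be
profitable, it must move some dollar that the voter wants ahead of some dollar
that she does not want, and her truthful ballot already does all it can toward
that end.

\subsection{The model: allocations and utilities}\label{subsec:model}

There are finite sets $\V$ of voters and $\p$ of projects. Project $p$ can
absorb at most $c_p$ dollars, and the budget is $B\le\sum_p c_p$. As in the
theorem of \citet{goel}, all amounts are whole numbers of dollars. We lift this
restriction in Section~\ref{subsec:real}.

\begin{definition}[Allocation]
An allocation is a vector $w=(w_p)_{p\in\p}$ with $0\le w_p\le c_p$ and
$\sum_p w_p=B$. Ballots and outcomes are allocations, and each voter $v$ has an
ideal allocation $w^v$.
\end{definition}

\begin{definition}[$\ell_1$ cost and Overlap utility]
For voter $v$, an outcome $w$ has $\ell_1$ cost $\sum_p|w_p-w^v_p|$ and Overlap
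utility $\sum_p\min\{w_p,w^v_p\}$.
\end{definition}

A rule is \emph{strategy-proof} if, whatever the others submit, no ballot gives
$v$ a strictly better outcome than the ballot $w^v$. It is
\emph{welfare-maximizing} if, on truthful ballots, its outcome has the least
total cost (or the greatest total utility) of all allocations.

\subsection{Our contribution}\label{subsec:contribution}

We give a self-contained proof of the main result of \citet{goel}, for all
costs $c_p$, all budgets, and all the tie-breaking orders that they allow
(Theorems~\ref{thm:sp} and~\ref{thm:welfare}).

\begin{result}[\citealp{goel}]\label{res:main}
Whether voters have $\ell_1$ costs or Overlap utilities, Knapsack Voting is
both strategy-proof and welfare-maximizing.
\end{result}

Our contribution is the proof of strategy-proofness, which is one short
paragraph. The per-dollar description of the rule, the equivalence of the two
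utility models, and the double counting that gives the welfare claim are due to
Goel et al. We derive what we need of them from the definitions.

Because the proof does not proceed dollar by dollar, it applies unchanged when
money is infinitely divisible, a case that Goel et al.\ mention in a footnote.
Their theorem on revenues and deficits, which they prove separately, follows by
a change of coordinates (Section~\ref{subsec:revenue}). The same pair of
dollars also gives the strategy-proofness theorem of \citet{freeman}
(Section~\ref{subsec:phantom}).

\subsection{Related Work}\label{subsec:related}

Minimizing total $\ell_1$ distance under a budget constraint was studied before
Knapsack Voting by \citet{lindner}, who proved a form of strategy-proofness for
the set of all minimizers. \citet{goel} start from a best response and move it
toward the truth by exchanging one dollar at a time. They choose each exchange
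so that the ballot stays valid, note that it replaces at most one winner, and
check in two cases that the voter does not lose.

Another route goes through the moving phantom mechanisms of \citet{freeman}.
They prove that this whole class is strategy-proof, and then identify one
member as a welfare maximizer with a particular tie-breaking rule.
\citet{schmidt} adapt the class and its proof to whole-dollar outcomes, and
\citet{cembrano} compare its members by welfare. Our proof of
Result~\ref{res:main} needs no such representation.

The closest work is on committee elections. Dollar by dollar, Knapsack Voting
is multi-winner Approval Voting, whose strategy-proofness is well known; see
for example \citet{caragiannis}. \citet[Section~3.1]{peters} remarks, leaving
the check to the reader, that a voter gains nothing by raising a candidate she
disapproves or by lowering one she approves. This monotonicity is also the idea
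behind our proof. The simplest written proof that we know is that of
\citet[Proposition~A.4]{lackner}. It splits a misreport into single additions
and deletions of approvals, and argues for each of the two kinds that at most
one winner is replaced, in a way that cannot benefit the voter.

Table~\ref{tab:steps} lists the steps that we remove. Nothing is added in their
place. The earlier bound on how many winners change already rests on comparing
the ranks of two candidates before and after a change, and we make one such
comparison in the entire proof. We have not seen the argument in this form in
print, although one so short may be known to experts.

\begin{table}[ht]
\centering
\caption{Steps used in three proofs of strategy-proofness.}
\label{tab:steps}
\smallskip
\begin{tabular}{lccc}
\toprule
 & Goel et al. & Lackner--Skowron & Here\\
\midrule
Induction along intermediate ballots   & yes & yes & no\\
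Keeping those ballots valid            & yes & no  & no\\
Bounding how many winners change       & yes & yes & no\\
Case analysis                          & yes & yes & no\\
\bottomrule
\end{tabular}
\end{table}

\section{Knapsack Voting: Comparing two dollars}\label{sec:knapsack}

We first define the rule and prove Result~\ref{res:main}
(Section~\ref{subsec:sp}). The later subsections are extensions, and the proof
does not depend on them.

A \emph{dollar} is a pair $(p,t)$ with $p\in\p$ and $t\in\{1,\dots,c_p\}$. We
identify an allocation $w$ with the set $S=\{(p,t):t\le w_p\}$ of the $B$
dollars that it funds, and write $S_v$ for the ideal set of voter $v$. The sets
$S$ and $S_v$ share $\min\{w_p,w_p^v\}$ dollars of project $p$. Since
$|a-b|=a+b-2\min\{a,b\}$, the outcome $S$ gives $v$
\begin{equation}\label{eqn:overlap}
\text{Overlap utility } |S\cap S_v|
\qquad\text{and}\qquad
\ell_1\text{ cost } 2B-2|S\cap S_v|.
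\end{equation}

Fix a tie-breaking order $\prec$. This may be any strict total order on the
dollars that is \emph{consistent}, meaning that $(p,t)\prec(p,t')$ whenever
$t<t'$.

\begin{definition}[Knapsack Voting]\label{def:rule}
\leavevmode
\begin{itemize}
\item For each dollar $j$, let $\score(j)$ be the number of ballots that
contain $j$.
\item Rank the dollars by decreasing score, breaking ties by $\prec$. The
outcome is the set of the first $B$ dollars.
\end{itemize}
\end{definition}

The score of $(p,t)$ is non-increasing in $t$, so the dollars of each project
are ranked in their natural order. The outcome is therefore an allocation.

\subsection{Strategy-proofness and welfare under $\ell_1$ costs}
\label{subsec:sp}

\begin{theorem}\label{thm:sp}
Knapsack Voting is strategy-proof, both for $\ell_1$ costs and for Overlap
utilities.
\end{theorem}

\begin{proof}
Fix the other ballots, and let $S$ be the outcome when $v$ submits $S_v$.
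Suppose that another ballot gives an outcome $S'$ that she strictly prefers.
By~\eqref{eqn:overlap}, $S'$ has more dollars inside $S_v$ than $S$ does, and
hence, being of the same size, fewer outside $S_v$. So there are dollars
\begin{equation}\label{eqn:pair}
j\in S'\setminus S \ \text{ with } j\in S_v,
\qquad
k\in S\setminus S' \ \text{ with } k\notin S_v.
\end{equation}
Thus $j$ is ranked below $k$ when she tells the truth, and above $k$ when she
lies. But her truthful ballot already contains $j$ and omits $k$, so the lie
can neither raise $\score(j)$ nor lower $\score(k)$. As $\prec$ is fixed, $j$
stays below $k$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:welfare}
Knapsack Voting is welfare-maximizing, both for $\ell_1$ costs and for Overlap
utilities.
\end{theorem}

\begin{proof}
On truthful ballots, every allocation $S$ satisfies
$\sum_{v}|S\cap S_v|=\sum_{j\in S}\score(j)$, because both sides count the
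pairs $(v,j)$ with $j\in S\cap S_v$. The first $B$ dollars maximize the right
side. By~\eqref{eqn:overlap}, they maximize total utility and minimize total
cost.
\end{proof}

This completes the proof of Result~\ref{res:main}. The following example shows
why we look at two dollars: the dollar $j$ in~\eqref{eqn:pair} can exist on its
own.

\begin{example}\label{ex:abc}
Let $B=2$, and take three projects $a\prec b\prec c$ of cost $1$. Two voters
submit $\{a,b\}$ and $\{a,c\}$, and a third has $S_v=\{b,c\}$. If she is
truthful, all scores are $2$ and the outcome is $\{a,b\}$. If she submits
$\{a,c\}$, the outcome is $\{a,c\}$. Her lie brings in the wanted dollar $c$,
but $c$ cannot pass the unwanted dollar $a$, and so it displaces the wanted
dollar $b$.
\end{example}

\subsection{An extension to real-valued allocations}\label{subsec:real}

Now let $B$, $c_p$ and $w_p$ be real. The dollars are the points $(p,t)$ with
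$t\in(0,c_p]$, and $|\cdot|$ denotes total length, so
that~\eqref{eqn:overlap} still holds. Fix an order on the projects, and let
$\prec$ compare dollars first by project and then by $t$.

To see that Definition~\ref{def:rule} makes sense, cut each project at the
amounts reported for it. This leaves finitely many intervals $(a,b]$, each of
constant score. The ranking lays these intervals end to end and keeps the
points of each project in their natural order. Its initial segment of length
$B$, with the right endpoint included, is therefore an allocation. We take this
segment as the outcome.

\begin{corollary}
Theorems~\ref{thm:sp} and~\ref{thm:welfare} hold for real-valued allocations.
\end{corollary}

\begin{proof}
A set of greater length cannot be contained in a set of smaller length. So the
points in~\eqref{eqn:pair} exist, and the proof of Theorem~\ref{thm:sp} applies
as written. On truthful ballots, the total utility of an allocation $S$ is
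$\int_S\score$. If $S^*$ is the outcome, then $S^*\setminus S$ and
$S\setminus S^*$ have equal length, and every score on the former is at least
every score on the latter. Hence $\int_{S^*}\score\ge\int_S\score$.
\end{proof}

\subsection{An extension to revenues and deficits}\label{subsec:revenue}

We return to whole dollars. In the model of \citet[Section~2.2]{goel}, a
proposal also raises an amount $x_r\in\{0,\dots,m_r\}$ from each revenue source
$r$. The fixed budget is replaced by the condition $\sum_p w_p=\sum_r x_r$, and
the cost to a voter is the $\ell_1$ distance from $(w,x)$ to her ideal
proposal. Spending dollars are scored as before. The score of a revenue dollar
is minus the number of ballots that do not raise it. The rule picks a balanced
proposal of greatest total score. Ties go to the largest budget (or always to
the smallest), and are otherwise broken by consistent orders on the spending
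dollars and on the revenue dollars.

\begin{corollary}[\citealp{goel}]
This rule is strategy-proof and welfare-maximizing under $\ell_1$ costs.
\end{corollary}

\begin{proof}
Replace each source $r$ by a project ``relief from $r$'', which has cost $m_r$
and receives $m_r-x_r$. Balanced proposals become exactly the allocations of
the fixed budget $M=\sum_r m_r$, and $\ell_1$ distances are unchanged.

A proposal contains the relief dollar $(r,m_r+1-t)$ exactly when it omits the
revenue dollar $(r,t)$, so these two dollars have opposite scores. The new
total score of a proposal is thus the old one plus the sum of the scores of all
relief dollars, and the maximizers are the same. For tie-breaking, order the
relief dollars by reversing the order on the revenue dollars. Place them after
all spending dollars to favor the largest budget, or before them to favor the
smallest. The rule is now that of Definition~\ref{def:rule}, and
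Theorems~\ref{thm:sp} and~\ref{thm:welfare} apply.
\end{proof}

Suppose instead that proposals may have a deficit
$\Delta=\sum_p w_p-\sum_r x_r$ of either sign, and that a voter with ideal
deficit $\Delta_v$ bears the further cost $|\Delta-\Delta_v|$. Put
$C=\sum_p c_p$, and add one more project, which has cost $C+M$ and receives
$C-\Delta$. Proposals become the allocations of the budget $C+M$, and costs
become $\ell_1$ costs. Both theorems then apply to Knapsack Voting on this
instance.

\subsection{An extension to moving phantom mechanisms}\label{subsec:phantom}

Take $n$ voters and real-valued allocations, with $c_p=B$ for all $p$. A moving
phantom mechanism is given by non-decreasing functions
$f_0,\dots,f_n\colon[0,1]\to[0,B]$. It awards each project the median of the
$n$ amounts reported for it and the $n+1$ numbers $f_0(\tau),\dots,f_n(\tau)$.
The time $\tau$ depends on the ballots and is chosen so that the awards sum to
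$B$. (Continuity and boundary conditions on the $f_i$ ensure that such a time
exists; we do not otherwise use them.)

\begin{theorem}[\citealp{freeman}]
Moving phantom mechanisms are strategy-proof under $\ell_1$ costs.
\end{theorem}

\begin{proof}
By the definition of the median, the dollar $(p,t)$ is funded exactly when
\[
\score(p,t)+\#\{i:f_i(\tau)\ge t\}\ \ge\ n+1.
\]
Suppose that a profitable lie changes the time from $\tau$ to $\tau'$. The
derivation of~\eqref{eqn:pair} used only that both outcomes are allocations, so
we again have dollars $j$ and $k$. Since $j$ gains funding although its score
does not rise, $\tau'>\tau$. Since $k$ loses funding although its score does
not fall, $\tau'<\tau$. This is a contradiction.
\end{proof}

\section{Conclusions}

Under a fixed budget, a voter can gain only if a dollar she wants comes in and
a dollar she does not want goes out. Knapsack Voting is strategy-proof because
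no lie can reverse the ranks of two such dollars. The argument relies on the
voter valuing all the dollars of her ideal budget equally.
Appendix~\ref{app:additive} shows what can happen when she does not.

\appendix
\section{Appendix}

\subsection{Ballots made of whole projects}\label{app:integral}

In the approximately integral model of \citet{goel}, ballots and ideal sets
consist of whole projects with total cost at most $B$. Projects are funded in
decreasing order of their votes, with a fixed order for ties, and the last one
is funded in part so that exactly $B$ is spent. This is
Definition~\ref{def:rule} with $\prec$ comparing first by project and then by
$t$, except that a ballot may have fewer than $B$ dollars. The cost
in~\eqref{eqn:overlap} becomes $B+|S_v|-2|S\cap S_v|$, a change that does not
depend on $S$. The proofs of Theorems~\ref{thm:sp} and~\ref{thm:welfare} make
no other use of the size of a ballot, so both theorems hold in this model.

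\subsection{A remark on additive utilities}\label{app:additive}

\citet[Section~2.3]{goel} also state a ``partial'' strategy-proofness property
for additive concave utilities, on which Result~\ref{res:main} does not depend.
Say that a dollar $k$ \emph{dominates} a dollar $j$ if $k$ wins without the
ballot of $v$, and $v$ values $k$ at least as much as $j$. The property is that
some best response of $v$ contains every dollar that dominates one of its
members.

We do not reprove this, because it fails as stated, even if domination requires
strictly greater value. In Example~\ref{ex:abc}, let $v$ value $a,b,c$ at
$1,2,3$. Without her ballot the outcome is $\{a,b\}$, so $b$ dominates $a$. The
ballots $\{a,b\}$ and $\{b,c\}$ both lead to the outcome $\{a,b\}$, worth $3$.
The ballot $\{a,c\}$ leads to $\{a,c\}$, worth $4$. Her only best response is
therefore $\{a,c\}$, which contains $a$ but not $b$.

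\end{document}
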